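# The minimum distance of polar Grassmann codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum distance of the code defined by the Plücker embedding of the totally singular $k$-subspaces of a finite classical polar space. The result covers the symplectic, orthogonal and Hermitian types, every rank, every $k$ and every finite field. In particular, the Lagrangian–Grassmannian code of rank $n$ has minimum distance $q^{n(n+1)/2}\prod_{j=1}^{\lfloor n/2\rfloor}(1-q^{-2j})$. Exact values were previously known only for $k\le2$ and in a few cases of small rank.

## 1. Introduction

Let $V$ be an $m$-dimensional space over a finite field $\mathbb F$. We assume that $V$ carries a nondegenerate alternating or quadratic form, with $\mathbb F=\mathbb F_q$, or a nondegenerate Hermitian form, with $\mathbb F=\mathbb F_{q^2}$. Put $t=|\mathbb F|$. There are six types:

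- $S$ (symplectic);
- $O^+$, $O^0$, $O^-$ (hyperbolic, parabolic, elliptic);
- $U^+$, $U^0$ (Hermitian, with $m$ even and odd respectively).

For alternating and Hermitian forms, "singular" means isotropic.

Let $n$ be the Witt index and let $1\le k\le n$. Fix a basis of each totally singular $k$-subspace. Evaluating the alternating $k$-forms $\omega\in\bigwedge^kV^*$ on these bases gives the *polar Grassmann code* $C(V,k)$. The *support* of $\omega$ is the set of totally singular $k$-subspaces on which $\omega$ does not vanish, and the weight $w(\omega)$ is its size. Finding the minimum distance is therefore the same as finding the largest proper hyperplane section of the polar Grassmannian.

Put $e=m-2k$ and
$$
D(V,k)=\begin{cases}ke+k(k+1)/2&\text{(symplectic)},\\ ke+k(k-1)/2&\text{(orthogonal)},\\ 2ke+k^2&\text{(Hermitian)}.\end{cases}
$$

**Main Theorem.** *The minimum distance of $C(V,k)$ is $q^{D(V,k)}\mu(V,k)$, where $\mu$ is given by the following table.*

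| Row | Type | $\mu(V,k)$ |
|---|---|---|
| 1 | $S$ | $\prod_{j=1}^{\lfloor k/2\rfloor}(1-q^{-e-2j})$ |
| 2 | $e\in\{0,2\}$, and either $U^+$, or $O^+$ with $q$ odd | $\prod_{j=1}^{\lfloor k/2\rfloor}(1-t^{1-e-2j})$ |
| 3 | all other cases of $U^+$, $O^+$ | $1$ |
| 4 | $e=1$, and either $U^0$, or $O^0$ with $q$ odd | $\prod_{j=1}^{\lceil k/2\rceil}(1-t^{1-2j})$ |
| 5 | all other cases of $U^0$, $O^0$ | $1-t^{-(e+1)/2}$ |
| 6 | $O^-$, $k=1$ | $1-q^{-e/2}$ |
| 7 | $O^-$, $k\ge2$ | $(1-q^{-e/2})(1-q^{-e/2-1})$ |

### Previous results

The case $k=1$ is classical. For $k=2$ the known distances are as follows.

- In type $O^0$ the distance is $q^{4n-5}-q^{3n-4}$. This is due to Cardinali, Giuzzi, Kaipa and Pasini [7] for odd $q$, and to Cardinali and Giuzzi [4] for even $q$.
- In type $S$ it is $q^{4n-5}-q^{2n-3}$ (Cardinali and Giuzzi [3]).
- In the Hermitian types it is $q^{4m-12}-q^{2m-6}$ for $m=4,6$, it is $q^{4m-12}$ for even $m\ge8$, and it is $q^{4m-12}-q^{3m-9}$ for odd $m$ (Cardinali and Giuzzi [5]).

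For $n=k=3$ the distance is known in types $S$ [3], $O^0$ [1] and $O^+$ [12]. For example, in type $O^0$ it is $q^2(q-1)(q^3-1)$ for odd $q$ and $q^5(q-1)$ for even $q$. A few further small cases follow from exceptional isomorphisms or from classifications of hyperplanes, such as [16] and [10].

For general $k$ only bounds were available. In type $O^0$ with $k<n$, it is proved in [1] that $d\ge\psi\,(q^{k(n-k)}-1)+1$, where $\psi$ is the largest size of a partial spread of $Q(2(n-k),q)$. The true order of magnitude turns out to be $q^{2k(n-k)+k(k+1)/2}$. For Lagrangian–Grassmannian codes, [9] gives $d\le q^{n(n+1)/2}$, and [3, §5] gives a non-sharp lower bound in type $S$. The orthogonal case $k>2$ heads the list of open problems in [2]. See [6] for a recent survey.

### What is new

The theorem settles all remaining cases, and its proof does not use the known results for $k\ge2$. For instance, the Lagrangian–Grassmannian code of even rank $n$ has distance $|\mathrm{Sp}_n(q)|$, so the binary code of rank $4$ has parameters $[2295,42,720]$. We also classify the minimum weight words in type $S$ for even $k$ (Corollary 9).

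### Method

We start from the idea of [7]. There, the weight of a $2$-form is computed by summing over the residues of singular points, and the points with vanishing residue are recognised as eigenvectors of a matrix $M^{-1}S$. Residue counts of this kind are also used for Grassmann and Schubert codes [15, 11].

A $k$-form has no such matrix. We show instead that its residue at a point vanishes exactly when certain transvections centred at that point fix the codeword. If these points lie in a hyperplane, we sum over the points outside it. If they span $V$, the transvections split $V$ into orthogonal summands. On each summand, either all residues vanish or the points in question are again eigenvectors of a single operator.

Apart from standard facts on classical forms [13], we use two published results.

**Theorem A** (Cardinali, Giuzzi and Pasini [8, Theorem 1]). *Let $n\ge2$ and $1\le k\le n$. The dimension of $C(V,k)$ is $\binom mk$ in the Hermitian types, and in the orthogonal types with $q$ odd. In the other cases it is $\binom mk-\binom m{k-2}$.*

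A *root subgroup* of $\mathrm{SL}(U)$ is a group $\{x\mapsto x+c\varphi(x)v:c\in\mathbb F\}$ with $0\neq v\in U$, $0\ne\varphi\in U^*$ and $\varphi(v)=0$.

**Theorem B** (McLaughlin [14]). *Let $|\mathbb F|>2$ and $\dim U\ge2$. An irreducible subgroup of $\mathrm{SL}(U)$ generated by root subgroups is either $\mathrm{SL}(U)$ or the symplectic group of a nondegenerate alternating form on $U$.*

## 2. Counting by residues

Let $h$ be the alternating form, the Hermitian form, or the polar form of the quadratic form. We take $h$ linear in its first argument and put $v^\flat=h(\cdot,v)$. We have $V^\perp=0$, except in type $O^0$ with $q$ even, where $V^\perp$ is a nonsingular point. Note that $h$ is alternating in the orthogonal types when $q$ is even.

A $k$-form is *null* if it has weight $0$. Let $\mathcal N$ be the space of null forms, and write $\equiv$ for congruence modulo $\mathcal N$. The *normalised weight* is
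$$\rho(\omega)=q^{-D(V,k)}w(\omega).$$
For $k=0$ we put $D=0$ and $\mu=1$, and a nonzero constant has weight $1$.

### Hyperplanes

The number $\sigma$ of nonzero singular vectors of $V$ is
$$
\sigma=\begin{cases}q^m-1&(S),\\ (q^{m/2}\mp1)(q^{m/2-1}\pm1)&(O^\pm),\\ q^{m-1}-1&(O^0),\\ (q^m-(-1)^m)(q^{m-1}+(-1)^m)&(U^+,U^0).\end{cases}\tag{1}
$$

A hyperplane is either *tangent*, that is, equal to $u^\perp$ for a singular $u\neq0$, or nondegenerate. Call a nondegenerate hyperplane *big* if it has Witt index $n$, and *small* otherwise. Big hyperplanes exist exactly in types $O^0$, $U^0$, $O^-$, and they have types $O^+$, $U^+$, $O^0$ respectively. In types $U^0$ and $O^-$ all nondegenerate hyperplanes are big. In type $S$ all hyperplanes are tangent.

Let $a(m)$ be $m-1$, $m-2$, $2m-3$ in the symplectic, orthogonal and Hermitian cases respectively. Let $\eta(m)=q^{-\lfloor(m-1)/2\rfloor}$ in the orthogonal case and $\eta(m)=q^{1-m}$ in the Hermitian case. Write $a=a(m)$ and $\eta=\eta(m)$. By (1), the number of singular points outside a hyperplane is
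$$
q^a\ \text{ (tangent)},\qquad q^a(1+\eta)\ \text{ (small)},\qquad q^a(1-\eta)\ \text{ (big)}.\tag{2}
$$
Since $D(V,1)=a$, this proves the theorem for $k=1$.

### Residues

For a singular vector $v\ne0$, the space $V_v=v^\perp/\langle v\rangle$ has the same type as $V$. The contraction $\iota_v\omega$ induces a $(k-1)$-form $\omega_v$ on $V_v$, and $w(\omega_v)$ counts the members of the support of $\omega$ that contain $v$. Passing from $(V,k)$ to $(V_v,k-1)$ preserves $e$, and
$$q^{D(V,k)}=q^a\,t^{1-k}\,q^{D(V_v,k-1)}.$$

A $k$-space has $t^k-1$ nonzero vectors. Double counting gives
$$
\rho(\omega)=\frac1Z\sum_{v\ne0\text{ singular}}\rho(\omega_v),\qquad Z=q^a\,t\,(1-t^{-k}).\tag{3}
$$

A $k$-space not contained in a hyperplane $H$ has $t^{k-1}$ points outside $H$. If $w_H$ denotes the number of members of the support contained in $H$, then
$$
\rho(\omega)=q^{-a}\sum_{\substack{\langle v\rangle\text{ singular}\\ v\notin H}}\rho(\omega_v)+q^{-D(V,k)}w_H.\tag{4}
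$$
If $H$ is big, the last term equals $t^{-k}\rho(\omega|_H)$.

**Lemma 1.** *Let $H=\ker\varphi$ be a nondegenerate hyperplane and let $\alpha\in\bigwedge^{k-1}V^*$. Then*
$$\rho(\varphi\wedge\alpha)=(1\pm\eta(e+2))\,\rho(\alpha|_H),$$
*with sign $+$ if $H$ is small and $-$ if $H$ is big.*

*Proof.* A totally singular $k$-space $X$ is in the support of $\varphi\wedge\alpha$ exactly when $X\not\subseteq H$ and $Y=X\cap H$ is in the support of $\alpha|_H$.

For fixed $Y$, these spaces $X$ correspond to the singular points of the $(e+2)$-dimensional space $Y^\perp/Y$ outside the hyperplane $(Y^\perp\cap H)/Y$. This hyperplane is small or big according as $H$ is. By (2), there are $q^{a(e+2)}(1\pm\eta(e+2))$ choices for $X$. Finally, $D(V,k)=D(H,k-1)+a(e+2)$. ∎

The table shows that, for big $H$,
$$\mu(V,k)=(1-\eta(e+2))\,\mu(H,k-1).\tag{5}$$

**Lemma 2.** *Let $k\ge2$ and let $H=\ker\varphi$ be big. If $\omega|_H$ is null, then $\omega\equiv\varphi\wedge\alpha$ for some $\alpha$.*

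*Proof.* The restriction map $C(V,k)\to C(H,k)$ is onto. By Theorem A and Pascal's rule, its kernel has dimension $\dim C(H,k-1)$. The words $\varphi\wedge\alpha$ lie in this kernel. By Lemma 1, such a word is zero exactly when $\alpha|_H$ is null. So these words form a space of the same dimension as the kernel. ∎

## 3. Words attaining the bound

**Proposition 3.** *There is a $k$-form $\omega$ with $\rho(\omega)=\mu(V,k)$.*

*Proof.* We use induction on $m$. Recall that
$$|\mathrm{Sp}_{2l}(q)|=q^{l(2l+1)}\prod_{i=1}^l(1-q^{-2i}).$$

*Rows 4–7.* Apply Lemma 1 and (5) to a big hyperplane.

*Row 3, and rows 1 and 2 with $k$ odd.* Take a singular $u\ne0$. In these cases $\mu(V,k)=\mu(V_u,k-1)$. Choose a $(k-1)$-form $\bar\alpha$ on $V_u$ of this normalised weight. Pull it back to $u^\perp$, extend it to a form $\alpha$ on $V$, and put $\omega=u^\flat\wedge\alpha$.

The form $\omega$ vanishes on $u^\perp$. For singular $v\notin u^\perp$, the isometries $V_v\cong\langle u,v\rangle^\perp\cong V_u$ carry $\omega_v$ to a nonzero multiple of $\bar\alpha$. So $\rho(\omega)=\rho(\bar\alpha)$ by (2) and (4).

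*Row 1 with $k$ even.* Let $W$ be a nondegenerate $k$-space, and let $\omega$ be the pullback of a nonzero $k$-form on $V/W^\perp$. Its support consists of the graphs of the linear maps $g:W\to W^\perp$ with $h(gx,gy)=-h(x,y)$. By Witt's theorem, their number is
$$|\mathrm{Sp}_{k+e}(q)|/|\mathrm{Sp}_e(q)|=q^{D(V,k)}\mu(V,k).$$

*Row 2 with $k$ even.* Here $n=k+e/2$. For an alternating bilinear form $\theta$ to be chosen, let
$$\omega(v_1,\dots,v_k)=\operatorname{Pf}\big(\theta(v_i,v_j)\big).$$
The support consists of the totally singular $k$-spaces on which $\theta$ is nondegenerate. Fix a nonsingular alternating $k\times k$ matrix $\Omega$ over $\mathbb F_q$. Then $w(\omega)=P/|\mathrm{Sp}_k(t)|$, where $P$ counts the $k$-tuples that span a totally singular space and have $\theta$-Gram matrix $\Omega$.

In type $O^+$, write $V=W\oplus W^*$ with quadratic form $(x,f)\mapsto f(x)$, and put
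$$\theta((x,f),(x',f'))=f'(x)-f(x').$$
The conditions on a tuple $(x_i,f_i)$ say that $f_j(x_i)=\Omega_{ij}/2$ for all $i,j$. Choosing first the independent vectors $x_i$ and then the $f_j$ gives
$$P=q^{k(n-k)}\prod_{i=0}^{k-1}(q^n-q^i).$$

In type $U^+$, write $V=V_0\otimes_{\mathbb F_q}\mathbb F$, and let $\theta$ be the bilinear extension of a symplectic form on $V_0$. We may take $h(x,y)=c\,\theta(x,\bar y)$ with $\bar c=-c\ne0$. The conditions say that $(v_1,\dots,v_k,\bar v_1,\dots,\bar v_k)$ has $\theta$-Gram matrix $\Omega\oplus\Omega$.

Fix $\xi\in\mathbb F\setminus\mathbb F_q$ and write $v_i=y_i+\xi z_i$ with $y_i,z_i\in V_0$. The conditions then prescribe a nonsingular alternating Gram matrix for the $2k$ vectors $y_i,z_i$. Its entries lie in $\mathbb F_q$, because $\Omega\oplus\Omega$ is unchanged by conjugating and exchanging the two blocks. Witt's theorem gives $P=|\mathrm{Sp}_m(q)|/|\mathrm{Sp}_e(q)|$.

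In both types we obtain
$$
\rho(\omega)=\prod_{i=e/2+1}^{e/2+k}(1-t^{-i})\Big/\prod_{j=1}^{k/2}(1-t^{-2j}).
$$
For $e=0,2$ the factors with even $i$ cancel, leaving $\mu(V,k)$. ∎

## 4. Deep points

Call a singular point $\langle v\rangle$, or a vector $v$ spanning it, *deep* for $\omega$ if $\omega_v$ is null.

For $A\in\operatorname{End}(V)$, put
$$(\partial_A\omega)(x_1,\dots,x_k)=\sum_i\omega(x_1,\dots,Ax_i,\dots,x_k).$$
When $h(v,v)=0$, define
$$A_vx=h(x,v)v,\qquad T_v=\{1+cA_v:c\in\mathbb F\},\qquad E_v=\partial_{A_v}.$$
Since $A_v$ has rank at most one,
$$(1+cA_v)^*\omega=\omega+cE_v\omega.\tag{6}$$
The elements of $T_v$ need not be isometries of $V$.

**Lemma 4.** *A singular vector $v\ne0$ is deep for $\omega$ if and only if $E_v\omega$ is null. In particular $E_v\mathcal N\subseteq\mathcal N$.*

*Proof.* Let $X$ be a totally singular $k$-space. If $X\subseteq v^\perp$, then $E_v\omega$ vanishes on $X$. Otherwise $X$ has a basis with $h(x_1,v)=1$ and $x_2,\dots,x_k\in v^\perp$, and
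$$(E_v\omega)(x_1,\dots,x_k)=\omega(v,x_2,\dots,x_k).$$
Here $\langle v,x_2,\dots,x_k\rangle$ is a totally singular $k$-space through $v$. Every such space arises in this way, because a basis of a totally singular space extends to a system of mutually perpendicular hyperbolic pairs. ∎

Now fix a non-null form $\omega$. Let $B$ be its set of deep points, and consider the group
$$\Gamma=\{g\in\mathrm{GL}(V):g^*\mathcal N=\mathcal N,\ g^*\omega\equiv\omega\}.$$
By (6) and Lemma 4, a singular vector $v\neq0$ is deep if and only if $T_v\le\Gamma$.

**Lemma 5.** *Suppose $V=L_1\oplus\dots\oplus L_l\oplus R$, with $\dim L_j=2$ and $\dim R\le1$. Suppose $\Gamma$ contains each $\mathrm{SL}(L_j)$, acting trivially on the other summands.*

1. *If $k$ is even, then $\omega$ is congruent to a form pulled back from $V/R$.*
2. *If $k$ is odd, then $R\ne0$ and $\omega\equiv\varphi\wedge\alpha$ for some $\alpha$, where $\ker\varphi=\bigoplus_jL_j$.*

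*Proof.* Use a basis adapted to the decomposition, and let $x,y$ be the two coordinates on $L_j$. The elementary transvections of $L_j$ act on forms as $1+E$ and $1+E'$, where the derivation $E$ replaces $x$ by $y$ and $E'$ replaces $y$ by $x$. Both $E$ and $E'$ map $\mathcal N+\mathbb F\omega$ into $\mathcal N$. Hence $\Pi_j=1-EE'-E'E$ maps the coset $\omega+\mathcal N$ into itself.

The operator $\Pi_j$ kills the exterior monomials containing exactly one of $x,y$, and fixes the others. So every monomial of $\Pi_1\cdots\Pi_l\,\omega\equiv\omega$ has even degree in the coordinates of $\bigoplus_jL_j$. Both assertions follow. ∎

**For the rest of this section, assume that $B$ spans $V$.** Join two points of $B$ if they are not perpendicular. Let $B_1,\dots,B_r$ be the connected components of this graph. Put $U_i=\langle B_i\rangle$ and $s_i=\dim U_i$. We also call the $U_i$ *components*.

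The $U_i$ are pairwise perpendicular and span $V$, so $U_i\cap U_i^\perp\subseteq V^\perp$. No point of $B$ is isolated, since $V^\perp$ contains no singular point. Thus each $U_i$ contains a hyperbolic pair. If $V^\perp=0$, then
$$V=U_1\perp\dots\perp U_r$$
with nondegenerate summands. Call $U_i$ *full* if all its singular points are deep.

**Lemma 6.** *Suppose $h$ is alternating. Then $T_v\le\Gamma$ for all $v\in U_i$. Consequently every component is full, and Lemma 5 applies with $R=V^\perp$.*

*Proof.* The set
$$\mathfrak g=\{A\in\operatorname{End}(V):\partial_A(\mathcal N+\mathbb F\omega)\subseteq\mathcal N\}$$
is a subspace closed under commutators. By Lemma 4 it contains $A_v$ for every deep $v$. Define the bilinear expression $A_{u,v}x=h(x,u)v+h(x,v)u$. Direct calculation gives
$$[A_u,A_v]=h(v,u)A_{u,v},\qquad A_{u+cv}=A_u+cA_{u,v}+c^2A_v.$$

Let $W\subseteq U_i$ be maximal among the subspaces that contain a point of $B_i$ and satisfy $A_u\in\mathfrak g$ for all $u\in W$. Suppose $W\ne U_i$. By connectedness, there is $\langle v\rangle\in B_i$ with $v\notin W$ and $W\not\subseteq v^\perp$.

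The first identity gives $A_{u,v}\in\mathfrak g$ for all $u\in W\setminus v^\perp$. These vectors span $W$, so the same holds for all $u\in W$. By the second identity, $W+\langle v\rangle$ contradicts maximality. Thus $W=U_i$, and (6) gives the first assertion.

Finally, split a complement of the radical of $h$ in each $U_i$ into perpendicular symplectic planes. This gives $V=L_1\perp\dots\perp L_l\perp V^\perp$. The groups $T_v$ with $v\in L_j$ generate $\mathrm{SL}(L_j)$ and act trivially on the other summands. ∎

**Lemma 7.** *Suppose $h$ is not alternating. Let $G_i\le\Gamma$ be generated by the groups $T_v$ with $\langle v\rangle\in B_i$. It acts irreducibly on $U_i$ and trivially on the other components. One of the following holds.*

- *(Linear component.) We have $s_i\ge3$ and $G_i=\mathrm{SL}(U_i)$, and $U_i$ is full.*
- *(Symplectic component.) We have $G_i=\mathrm{Sp}(U_i,\theta)$ for a nondegenerate alternating form $\theta$, so $s_i$ is even. In the orthogonal case, $U_i$ is hyperbolic and contains at most $2(t^{s_i/2}-1)$ deep vectors. In the Hermitian case, it contains at most $(q+1)(t^{s_i/2}-1)$ deep vectors.*

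*Proof.* The action on the other components is trivial because they are perpendicular to $U_i$. A nonzero invariant subspace of $U_i$ is not perpendicular to some $\langle v\rangle\in B_i$. Being $T_v$-invariant, it contains $v$. It then contains the neighbours of $\langle v\rangle$, and hence all of $B_i$. So $G_i$ is irreducible.

Since $t>2$, Theorem B applies. We regard $\mathrm{SL}_2$ as $\mathrm{Sp}_2$. If $G_i=\mathrm{SL}(U_i)$, it contains $T_v$ for every singular $v\in U_i$, so $U_i$ is full.

Suppose $G_i=\mathrm{Sp}(U_i,\theta)$. Define a bijection $J$ of $U_i$ by $\theta(x,y)=h(x,Jy)$. A symplectic transvection with centre $\langle v\rangle$ has axis $\ker\theta(\cdot,v)$. So for deep $v\in U_i$ the functionals $\theta(\cdot,v)$ and $h(\cdot,v)$ on $U_i$ are proportional. That is, $v$ is an eigenvector of $J$.

In the orthogonal case, $J$ is linear and $h(x,Jy)=-h(Jx,y)$. As in [7], eigenvectors with eigenvalues $\lambda,\lambda'$ are perpendicular unless $\lambda+\lambda'=0$. Write $\mathbb F^*=\Lambda\sqcup(-\Lambda)$. The eigenspaces for $\Lambda$ span a totally singular subspace, and so do those for $-\Lambda$. The union of these two subspaces contains $B_i$, so together they span $U_i$. Hence each has dimension $s_i/2$, which proves the claims.

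In the Hermitian case, $J$ is conjugate-linear. If $Jv=\lambda v$, rescaling $v$ replaces $\lambda$ by an arbitrary element of the same norm. For each $c\in\mathbb F_q^*$, choose $\lambda_c$ of norm $c$, and let
$$K_c=\{v\in U_i:Jv=\lambda_cv\}.$$
This is an $\mathbb F_q$-space, of dimension $d_c$ say. Every deep point of $U_i$ has a representative in some $K_c$.

For $\xi\notin\mathbb F_q$ we have $K_c\cap\xi K_c=0$ and $K_c\oplus\xi K_c\subseteq\ker(J^2-c)$. Since $J^2$ is linear, $\sum_cd_c\le s_i$. So $U_i$ has at most
$$\sum_c\frac{q^{d_c}-1}{q-1}\le\frac{q^{s_i}-1}{q-1}$$
deep points. Multiplying by $q^2-1$ gives the bound. ∎

## 5. The lower bound

We prove that every non-null $\omega$ has $\rho(\omega)\ge\mu(V,k)$. We use induction on $m$, for all types and all $k$ simultaneously. By (2), we may assume $k\ge2$. Put
$$\mu=\mu(V,k),\qquad\mu'=\mu(V_v,k-1).$$
The table shows that $\mu\le\mu'$. Let $\delta$ be the number of deep vectors. By (3) and induction,
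$$\rho(\omega)\ge\mu'\,\frac{\sigma-\delta}{Z}.\tag{7}$$

If $\omega$ is null on a big hyperplane, then Lemmas 1 and 2, equation (5) and induction give $\rho(\omega)\ge\mu$. We therefore assume:

$(*)$ *The restriction of $\omega$ to every big hyperplane is non-null.*

### 5.1. Few deep points outside a hyperplane

**Lemma 8.** *Let $H$ be a hyperplane, and let $b$ be the number of deep points outside $H$. Then $\rho(\omega)\ge\mu$ in each of the following cases.*

1. *$b=0$.*
2. *$H$ is small and $b\le\eta q^a$.*
3. *$H$ is big, $b\le\eta q^a$, and one of the following holds: $e\ge3$; or $V$ has type $U^0$ with $e=1$ and $k$ odd; or $V$ has type $O^-$ with $e=k=2$.*
4. *$H$ is big, $V$ has type $O^-$ with $e=2$ and $k\ge3$, and $b\le2q^{k-3}$.*

*Proof.* By (2), (4) and induction, $\rho(\omega)\ge(1-bq^{-a})\mu'$ if $H$ is tangent, and $\rho(\omega)\ge(1+\eta-bq^{-a})\mu'$ if $H$ is small. This settles these two kinds of hyperplane.

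Let $H$ be big, and put $\mu_H=\mu(H,k)$. Using also $(*)$, we get
$$\rho(\omega)\ge(1-\eta-bq^{-a})\mu'+t^{-k}\mu_H.\tag{8}$$
Here $\eta=t^{-k-\lfloor(e-1)/2\rfloor}$. So $t^{-k}=\eta$ if $e\le2$, and $t^{-k}\ge2\eta$ if $e\ge3$.

We claim that $\mu_H\ge\mu'$. In types $O^0$ and $U^0$ this is clear when $\mu_H=1$. Otherwise either $e=1$ and $\mu_H=\mu'$, or $e=3$ and
$$\mu_H\ge1-\sum_{j\ge1}t^{-1-2j}=1-\frac1{t^3-t}\ge1-t^{-2}=\mu'.$$
In type $O^-$ with $e\ge4$ or $k=2$, we have $\mu_H=1-q^{-e/2}\ge\mu'$.

In type $O^-$ with $e=2$ and $k\ge3$, we have $\mu'=(1-q^{-1})(1-q^{-2})$, and we prove the stronger inequality
$$\mu_H\ge(1+2q^{-3})\mu'.\tag{9}$$
For even $q$, it follows from $\mu_H/\mu'=(1-q^{-2})^{-1}\ge1+q^{-2}$. For odd $q$, we have $\mu_H\ge(1-q^{-1})\big(1-\frac1{q^3-q}\big)$, so
$$\frac{\mu_H}{\mu'}-1\ge\frac{q^2-q-1}{(q^2-1)^2}\ge\frac2{q^3}.$$
The last inequality is equivalent to $(q-3)(q^4-q^2)+q^2-2\ge0$. This proves the claim.

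Now (8) gives case 1, and also case 3 when $e\ge3$. In the other two parts of case 3, it gives $\rho(\omega)\ge(1-t^{-k})\mu'=\mu$. In case 4 we have $a=2k$ and $\eta=q^{-k}$, so $bq^{-a}\le2q^{-3}\eta$. Then (8) and (9) give $\rho(\omega)\ge\mu'$. ∎

By case 1, **we may assume that $B$ spans $V$**. We use the components of Section 4.

### 5.2. Type $S$

By Lemmas 5 and 6, $k$ is even and every point of every component is deep. A member of the support therefore meets each $U_i$ trivially, so $s_i\le m-k$.

Since $\sum_i s_i=m$, the sequence $(s_i)$ is majorised by $(m-k,k,0,\dots,0)$. Convexity of $s\mapsto q^s-1$ gives
$$\delta=\sum_i(q^{s_i}-1)\le q^{m-k}+q^k-2.\tag{10}$$
Hence $\sigma-\delta\ge(q^k-1)(q^{m-k}-1)$. Since $Z=(q^k-1)q^{m-k}$, inequality (7) gives
$$\rho(\omega)\ge(1-q^{-e-k})\mu'=\mu.$$

### 5.3. Type $O^0$ with $q$ even

Put $x=q^{-(e+1)/2}$, so that $\mu=1-x$. By Lemma 6, we can apply Lemma 5 with $R=V^\perp$.

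Suppose $k$ is even. Then $\omega$ is congruent to a form pulled back from the symplectic space $V/R$. Projection is a bijection from the totally singular $k$-spaces of $V$ to those of $V/R$, and $D(V,k)=D(V/R,k)$. By induction,
$$\rho(\omega)\ge\prod_{j=1}^{k/2}(1-q^{1-e-2j})\ge1-\frac{x^2}{1-q^{-2}}\ge1-x.$$

Suppose $k$ is odd. Then $\omega\equiv\varphi\wedge\alpha$, where $H=\ker\varphi$ is a complement of $R$ and hence is nondegenerate. By $(*)$, $H$ is small, so it has type $O^-$. Lemma 1 and induction give
$$\rho(\omega)\ge(1+x)(1-x)(1-x/q)\ge1-x.$$

In all remaining cases, $V$ is orthogonal or Hermitian, $V^\perp=0$, and $V=U_1\perp\dots\perp U_r$.

### 5.4. One component

Suppose $r=1$. The component $V$ is not full, since $\omega$ is not null. By Lemmas 6 and 7, $h$ is not alternating and $V$ is a symplectic component. So $V$ has type $U^+$, or type $O^+$ with $q$ odd, and $n=k+e/2$. Applying Lemma 5 to a $\theta$-orthogonal decomposition into planes shows that $k$ is even.

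By (1) and Lemma 7, $\sigma-\delta$ is at least $(q^n-1)(q^{n-1}-1)$ in type $O^+$, and at least $(q^m-1)(q^{m-1}-q)$ in type $U^+$. In both types, (7) gives
$$\rho(\omega)\ge\mu'\,\frac{(1-t^{-n})(1-t^{1-n})}{1-t^{-k}}.$$
The fraction equals $1-t^{1-k}$ for $e=0$, and $1-t^{-1-k}$ for $e=2$. In each case this is $\mu/\mu'$. For $e\ge4$ the fraction is at least $1$, because $t^{-k-2}+t^{-k-1}\le t^{-k}$. Thus $\rho(\omega)\ge\mu$.

### 5.5. Several components

Suppose $r\ge2$. Let $U$ be a component of least dimension $s$, so that $s\le\lfloor m/2\rfloor$. Choose a nonsingular $z\in U$ and put $H=z^\perp$. In type $O^0$, choose $z$ so that $H$ is small. This is possible because $q$ is now odd in that type, and the hyperbolic plane in $U$ represents both square classes.

The hyperplane $H$ is nondegenerate and contains all the other components. Applying (2) to the hyperplane $H\cap U$ of $U$, we see that the number $b$ of deep points outside $H$ satisfies
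$$b\le2q^{a(s)}.\tag{11}$$
In the orthogonal case, $2q^{s-2}\le q^{\lfloor m/2\rfloor-1}=\eta q^a$. In the Hermitian case, $2q^{2s-3}\le q^{m-2}=\eta q^a$. So Lemma 8 finishes the proof except in two cases:

- **(I)** type $O^-$, with $m=2k+2$ and $k\ge3$;
- **(II)** type $U^0$, with $m=2k+1$ and $k$ even.

In both cases, (1) gives $\sigma=Z+t^k-1$. By (7), it is enough to prove
$$\delta\le t^k-1.\tag{12}$$

Moreover, each $U_i$ lies in a big hyperplane, namely $y^\perp$ for a nonsingular $y$ in another component. By $(*)$, this hyperplane contains a member $X$ of the support. If $U_i$ is full, then $X\cap U_i=0$. Hence
$$s_i\le m-k-1\quad\text{for every full component }U_i.\tag{13}$$

**Case (I).** If $s\le k-1$, then (11) and case 4 of Lemma 8 apply. So assume $s\ge k$. Since $3k>m$, there are exactly two components, and their dimensions are $(k+2,k)$ or $(k+1,k+1)$.

If $q$ is even, then $k$ and both dimensions are even, and both components are full, by Lemmas 5 and 6. The component of dimension $k+2$ contradicts (13). So $q$ is odd.

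Suppose the dimensions are $(k+1,k+1)$. Symplectic components are hyperbolic and $V$ is elliptic, so one component, say $U_1$, is linear. By Theorem A we have $\mathcal N=0$, so $G_1\times G_2$ fixes $\omega$ itself. Now
$$\textstyle\bigwedge^kV^*=\bigoplus_{j=0}^k\bigwedge^jU_1^*\otimes\bigwedge^{k-j}U_2^*,$$
and $\mathrm{SL}(U_1)$ fixes no nonzero vector of $\bigwedge^jU_1^*$ for $1\le j\le k$. Thus $\omega\in\bigwedge^kU_2^*$. Since $G_2\le\mathrm{SL}(U_2)$, this $G_2$-module is isomorphic to $U_2$. It has no nonzero fixed vector, by irreducibility. This is a contradiction.

So the dimensions are $(k+2,k)$. By (13), the larger component is symplectic, and hence hyperbolic. It follows that $k$ is even, $k\ge4$, and the smaller component is elliptic. Lemma 7 and (1) give
$$\delta<2q^{k/2+1}+q^{k-1}\le3q^{k-1}\le q^k.$$
This proves (12).

**Case (II).** Put $M=t^k-1$. By (13), linear components have $3\le s_i\le k$. There is at least one, since $m$ is odd. Hence $k\ge4$.

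By (1), the number of deep vectors in a linear component is
$$
\frac{q^{s_i-1}+(-1)^{s_i}}{q^{s_i}+(-1)^{s_i}}\,(t^{s_i}-1)\le\frac9{17}(t^{s_i}-1)\le\frac9{17}\,4^{s_i-k}M.
$$
Let $2l$ be the total dimension of the symplectic components, so that $l\le k-1$. By Lemma 7, the number of deep vectors in these components is at most
$$(q+1)(t^l-1)\le3\cdot4^{l-k}M.$$

If $l=k-1$, there is exactly one linear component, and it has dimension $3$. Then
$$\delta/M\le\tfrac34+\tfrac9{68}<1.$$

Suppose $l\le k-2$. At most one linear component has dimension $k$, since no component has dimension $1$. For $s_i\le k-1$ we have $4^{s_i-k}\le s_i/(4(k-1))$, because $4^j/j$ is increasing for $j\ge1$. Summing over the linear components gives
$$
\sum_i4^{s_i-k}\le\max\Big\{1+\frac{k+1}{4(k-1)},\ \frac{2k+1}{4(k-1)}\Big\}\le\frac{17}{12}.
$$
Hence
$$\delta/M\le\tfrac9{17}\cdot\tfrac{17}{12}+\tfrac3{16}=\tfrac{15}{16}<1.$$
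This proves (12) and completes the induction. Together with Proposition 3, it proves the Main Theorem. ∎

**Corollary 9.** *In type $S$ with $k$ even, the minimum weight words are exactly those given by nonzero $k$-forms on $V/U$, where $U$ is a nondegenerate subspace of codimension $k$.*

*Proof.* These words have minimum weight by the proof of Proposition 3.

Conversely, let $\rho(\omega)=\mu$. Since $\mu<\mu'$, equations (2) and (4) show that $B$ lies in no hyperplane. Equality must then hold in (10). By strict convexity, some component $U$ has dimension $m-k$.

Every member of the support is a complement of $U$. So the support of $\omega$ is contained in that of a nonzero $k$-form on $V/U$. Both words have minimum weight, so their supports coincide. Two minimum weight words of a linear code with the same support are proportional. ∎
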